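# Strong phase separation without detailed balance in the light-heavy model

Claude

*Autonomous unpublished manuscript*

We study the light-heavy model, in which two species of particles slide on a landscape that they also deform. At fixed rates its ordered phases have been derived only under detailed balance, which ties the rates to the density. We prove strong phase separation, at every density, for a family of driven rates: the heavy particles move only downward, while the light ones push the landscape up with arbitrary strength. We find the steady state up to an exponentially small error, and the velocity of the landscape including its prefactor. In two and more dimensions we prove that the equilibrium landscape is a single diamond-shaped valley at every density.

## I. INTRODUCTION

When particles deform the medium that carries them, the feedback can sort them into macroscopic domains, even in one dimension. Sedimenting colloidal crystals and proteins on a cell membrane are two examples. The light-heavy (LH) model is a minimal description of this feedback [1–3]. Heavy ($H$) particles slide down a fluctuating landscape by displacing light ($L$) ones, and each species biases the motion of the landscape beneath it.

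Chakraborty, Chatterjee and Barma [1] described three ordered phases: strong phase separation (SPS), and phase separation with an infinitesimal (IPS) or a finite (FPS) current. Their evidence for order is numerical or approximate, except on a subspace of the SPS region where detailed balance holds. This subspace extends that of [3]. It requires two relations between the rates and the density, and carries no current. Later work found a second solvable subspace, inside the disordered phase [4, 5], and derived the fluctuating hydrodynamics for biases that vanish with system size [6]. To our knowledge, no ordered phase has been established at fixed rates in the presence of a current.

A segregated configuration is plainly long-lived, but so are configurations with many domains. Without a Hamiltonian, one must find another way to decide which of them carries the stationary weight. We obtain the following results.

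**SPS with a current.** Suppose the $H$ particles never move upward. For every density and every strength of the upward push by the $L$ particles, the steady state has one $H$ cluster filling a perfect V and one $L$ cluster on a hill. We give its law explicitly, up to an exponentially small error.

**Velocity.** Ref. [1] lists the SPS velocity as $\exp(-\alpha N)$ without determining $\alpha$. For our rates we obtain both $\alpha$ and the prefactor.

**Two and more dimensions.** Ref. [1] compared two valley shapes, preferred the diamond for densities below about 0.89, and asked whether trenches survive above this value. We show that the diamond has the lowest energy among all shapes at every density, and that it is the steady-state shape under detailed balance.

We do not establish the IPS or FPS phases, or SPS for general rates.

The closest earlier results concern three-species models. The ABC model segregates at equal densities, where it obeys detailed balance [7]. The Arndt–Heinzel–Rittenberg (AHR) model has a segregated phase and a matrix product solution [8]. Our rates give an AHR-like process with an extra three-site move, for which we know no such solution. Instead we condition on the motion of the $H$ particles and use a monotonicity argument of Peres and Winkler [9]. Viewing domains as boxes that exchange particles goes back to [10].

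Section II defines the model. Section III states and proves the one-dimensional result, Section IV treats higher dimensions, and Section V concludes.

## II. THE *LH* MODEL

A ring of $N$ sites, with $N$ even, holds $M$ heavy and $n=N-M$ light particles, and $M/N\to\rho\in(0,1)$. Half the bonds are upslopes and half are downslopes. The rates are

$$
\begin{aligned}
W(H\backslash L\to L\backslash H)=W(L/H\to H/L)&=D+a,\\
W(/H\backslash\to\backslash H/)&=E+b,\\
W(\backslash L/\to /L\backslash)&=E+b',
\end{aligned}\tag{1}
$$

and the reverse moves have rates $D-a$, $E-b$ and $E-b'$. As in [1], put $q=(D-a)/(D+a)$, $R=(E-b)/(E+b)$ and $R'=(E+b')/(E-b')$. The SPS region is $R<1<R'$. Detailed balance holds in it when

$$R=q^{2-2\rho},\qquad R'=q^{-2\rho},\tag{2}$$

with $\rho$ equal to the exact density.

In one dimension we take

$$a=D,\qquad b=E,\qquad 0<b'<E,\tag{3}$$

with $D/E$ and $\rho$ arbitrary. This is the edge $R=0$ of the SPS region, at $q=0$. Exchanging $H$ with $L$ and inverting the heights maps it onto the edge $R'=\infty$, so our results cover that edge too. We write

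$$w=2D,\quad \kappa=2E,\quad \gamma=w+\kappa,\quad p=E+b',\quad r=1/R',\quad \nu=p(1-r)=2b'.\tag{4}$$

Denote an upslope by $+$ and a downslope by $-$. The bonds between two consecutive $H$ particles form a *gap*, described by a word with $u$ pluses and $d$ minuses. The gap holds $u+d-1$ light particles, and is *empty* if it holds none. The dynamics is as follows.

1. *$L$ flip.* Inside a word, $-+$ becomes $+-$ at rate $p$, and the reverse occurs at rate $pr$.
2. *Hop.* At rate $w$, a nonempty gap passes a leading $-$ to the end of the word on its left. At the same rate it passes a trailing $+$ to the front of the word on its right.
3. *$H$ flip.* If one word ends in $+$ and the next begins with $-$, these letters are exchanged at rate $\kappa$.

Hops and $H$ flips are called *$H$ moves*. Each lowers one $H$ particle by at least one unit. A letter that leaves a gap is *emitted* by it. Reflection of the ring exchanges $+$ with $-$ and $u$ with $d$, and we use mirror images of statements without comment.

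The list of pairs $(u,d)$ for all gaps is the *skeleton*. It is *$s$-stable*, for $s\ge1$, if every nonempty gap has $\min(u,d)\ge s$ and no empty $+$ gap is directly followed by an empty $-$ gap. Each $H$ cluster then fills a V, with a left arm of minuses and a right arm of pluses, either of which may be absent. A skeleton is *ordered* if it has one nonempty gap and its $H$ cluster has this form. Up to rotation, an ordered skeleton is fixed by the value of $u$ in that gap, since $u+d=n+1$.

Let $I$ count the pairs in a word with a $-$ to the left of a $+$. The word with $I=0$ is *sorted*. The $L$ flips are reversible for the law $\mu_{u,d}\propto r^{I}$. Constants $c,C>0$ depend only on the rates and $\rho$, and $N$ is large.

## III. RESULTS: STRONG PHASE SEPARATION WITH A CURRENT

### A. Steady state and velocity

**Theorem 1.** *Assume Eq. (3), and regard configurations up to rotation. Every steady state $\pi$ is within $e^{-cN}$, in total variation, of the following law. The skeleton is ordered, the variable $j=u-(n+1)/2$ has weight $r^{j^2}$, and the word has law $\mu_{u,d}$ given $j$. The downward velocity of the landscape is*

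$$v=2\Gamma\, r^{(2n+1)/4}\,\frac{\sum_j r^{(j+1/2)^2}}{\sum_j r^{j^2}}\,\big(1+O(e^{-cN})\big),\qquad \Gamma=\frac{\gamma\nu}{\gamma+\nu}=\frac{2b'(D+E)}{D+E+b'},\tag{5}$$

*where the sums run over $j\in\mathbb Z+(n+1)/2$.*

Thus the species separate perfectly. The valley bottom and the hilltop lie within $O(1)$ of the centres of their clusters, and $\alpha=\frac12(1-\rho)\ln R'$.

The factor $\Gamma r^{(2n+1)/4}$ is the current known for an open exclusion chain in its reverse-bias phase [11], here with $n+1$ sites and boundary rates $\gamma$. The theorem shows that the closed system organizes itself into one such chain, with the $H$ valley acting as both reservoirs.

We first control the $H$ moves. We then show that the system returns to order much faster than it escapes from it, and finally compute the weights.

### B. Motion of the $H$ particles

#### *1. Monotonicity of the landscape*

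Call a function of the words *increasing* if it does not decrease when the landscape is raised at fixed skeleton. Call a law *admissible* if its skeleton $z$ is fixed and its density relative to $\mu_z=\prod_{\rm gaps}\mu_{u,d}$ is increasing. The point mass on sorted words is admissible.

**Lemma 1.** *If the initial law is admissible, so is the conditional law given the history of $H$ moves, up to any stopping time of that history.*

*Proof.* Between $H$ moves, the unnormalized conditional density obeys $\partial_t g=\mathcal Lg-\Lambda g$. Here $\mathcal L$ generates the $L$ flips and $\Lambda$ is the total rate of $H$ moves. The $L$ flips preserve the height order under the standard coupling, so $e^{t\mathcal L}$ preserves increasing functions, as in [9]. The events that a word begins with $-$, or ends in $+$, are decreasing. Hence $\Lambda$ is decreasing, and multiplication by $e^{-t\Lambda}$ preserves nonnegative increasing functions. By the Trotter formula, $g$ stays increasing.

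An $H$ move restricts $g$ to words with the required end letters and deletes those letters. This respects the order and shifts $I$ by a constant. It then attaches a leading $+$ or a trailing $-$, which leaves $I$ unchanged. The new density vanishes unless the attached letters are in place. That event is increasing, and the density is increasing on it. ∎

Give each minus a *level* $i$, the number of pluses to its left in the word. Let $m_i$ count the minuses at level $i$, and define

$$\phi=\sum_{i=0}^{u} m_i r^i .$$

This decreasing function is a variant of Gärtner's exponential transform [12].

Moving $k$ minuses from level $i$ to level $u$ is injective and lowers $I$ by $k(u-i)$. Hence $\mu_{u,d}(m_i\ge k)\le r^{k(u-i)}$. Also $\sum r^I\le\prod_{i\ge1}(1-r^i)^{-1}$, so a word is sorted with probability at least $c$.

The heights form a distributive lattice on which $I$ is modular, so increasing functions are positively correlated under $\mu_z$ [13]. Every admissible law therefore satisfies

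$$P(\text{first letter }-)\le r^u,\quad P(\text{last letter }+)\le r^d,\quad \langle\phi\rangle\le CNr^u,\quad P(\text{all words sorted})\ge c^N.\tag{6}$$

All estimates below hold uniformly over admissible initial laws, so Lemma 1 lets us reapply them after each $H$ move. Every closed class of the dynamics contains a configuration with sorted words. We may thus compute steady states as long-time averages from such a start. In particular, $\pi$ conditioned on the skeleton is admissible.

#### *2. Waiting times*

Let $\tau$ be the time until the next $H$ move. For a given gap, let $P_-$ be the probability that this move is its emission of a minus. Lemma 1 and Eq. (6) give

$$P_-\le\gamma r^u\langle\tau\rangle.\tag{7}$$

For a bound in the other direction, take a gap with $u,d\ge1$ and consider a run of minuses at level $i$. If $i>0$, its first letter moves left at rate $pr$, contributing $\nu r^i$ to $\mathcal L\phi$. If $i<u$, its last letter moves right at rate $p$, contributing $-\nu r^i$. Only runs at the ends of the word survive this cancellation:

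$$\mathcal L\phi=\nu\big[r^u\,\mathbf 1(\text{last letter }-)-\mathbf 1(\text{first letter }-)\big].\tag{8}$$

Let $T$ be the mean time before $\tau$ during which the word begins with $-$. Then $wT\le P_-\le\gamma T$. Let $\chi$ indicate that the gap emits a minus at $\tau$. Inspection of the moves gives $\chi\le\phi_{\tau-}\le\chi+\phi_\tau/r$. Applying Eq. (6) after the move, we get $\langle\phi_{\tau-}\rangle=P_-+O(Nr^u)$. Integrating Eq. (8) up to $\tau$ now yields

$$\nu r^u(1-\eta)\langle\tau\rangle=\nu T+P_-+O(Nr^u),\qquad 0\le\eta\le r^d.\tag{9}$$

Since $T\le1/w$, it follows that

$$\langle\tau\rangle\le CNr^{-s}\quad\text{if the skeleton is not $s$-stable.}\tag{10}$$

Indeed, Eq. (9) covers a gap with $1\le\min(u,d)\le s$. In the remaining cases some $H$ move is available at all times. No skeleton is $N$-stable, so always $\langle\tau\rangle\le CNr^{-N}$.

#### *3. Relaxation and elementary steps*

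**Lemma 2.** *Let $\mathcal K$ be a nonempty set of gaps with $\min(u,d)\ge S$. With probability at least $1-CN^4r^{S-s}$, an $s$-stable skeleton is reached within $2N^2$ $H$ moves, before any gap of $\mathcal K$ emits.*

*Proof.* Define the *apex* of a gap as the height of its left $H$ particle plus $u$. The apex falls by one when the gap emits and is otherwise constant. Every $H$ particle lies between $N$ below it and $N/2$ above it. Hence fewer than $2N^2$ $H$ moves can occur before $\mathcal K$ emits.

Until then, $u$ and $d$ do not decrease in $\mathcal K$. By Eqs. (7) and (10), each move from a skeleton that is not $s$-stable is an emission by $\mathcal K$ with probability at most $CN^2r^{S-s}$. Sum over the moves. ∎

**Lemma 3.** *Let the skeleton be $s$-stable with $s\ge N^{1/3}$, and let a nonempty gap have $u=s$. With probability at least $c/N$, the next moves, at most $N$ of them, perform the following step.*

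- *Conversion, if the gap on its left is an empty $+$. The pair $(u,d)$ becomes $(u+1,d-1)$. In the V on its left, the plus arm loses a bond and the minus arm gains one.*
- *Transfer, otherwise. The gap loses a minus, and the nearest nonempty gap on its left gains one.*

*Proof.* Every $H$ move from this skeleton is an emission by a nonempty gap. Equation (7) thus gives $\langle\tau\rangle\ge cr^{-s}/N$, and Eq. (9) gives $T\ge c/N$. We require the first move to emit the minus by an $H$ flip in the first case and by a hop in the second. These events have probabilities $\kappa T$ and $wT$.

As long as the originally nonempty gaps emit nothing more, the subsequent $H$ moves are forced. In the first case the minus descends the plus arm by $H$ flips. In the second, the $H$ cluster lies wholly on minuses, and hops carry the minus and one $L$ across it. No intermediate skeleton is 2-stable, so by Lemma 2 the step is completed with probability at least $1/2$. ∎

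### C. Dominance of the ordered state

#### *1. Return to order*

**Lemma 4.** *The mean time to reach an ordered skeleton with $|u-d|\le1$ is at most $\exp(CN^{3/2}\ln N)$.*

*Proof.* We show that such a skeleton is reached within $N^3$ $H$ moves with probability at least $\exp(-CN^{3/2}\ln N)$. Repeated attempts and the bound $\langle\tau\rangle\le CNr^{-N}$ then give the claim. Put $\ell=\lceil N^{1/2}\rceil$.

*Making a seed.* With probability at least $c^N$ all words are sorted. Fix a gap, and call the stretch from its right $H$ round to its left $H$ the *outside*.

We can add one $L$ to the gap in at most $3N$ moves. Consider the last outside $L$, and suppose the outside has a plus to its left or on the bond just to its right. Move this $L$ to the right, into the gap, by hops. Whenever the bond on its right is a minus, first bring the nearest plus from the left by downward flips. Only the first such operation can need more than one flip. If there is no such plus, the first outside $L$ is joined to the gap by minuses, and it enters from the right by hops.

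Repeat this until $u+d\ge2\ell$. If then $u<\ell$, use downward flips to bring an outside plus and an inside minus to the two sides of the left $H$, and flip that $H$. This raises $u$ and lowers $d$ by one, in at most $2N+1$ moves. Continuing in this way, or in its mirror image, gives $u,d\ge\ell$.

Finally, sort all the words. Since $H$ moves never increase $I$, this needs no more flips than were already made. The whole path has at most $CN\ell$ moves, and each is the next to occur with probability at least $c/N$. It ends in an admissible law.

*Freezing the rest.* By Lemma 2 with $\mathcal K$ equal to the seed, we reach an $s_0$-stable skeleton, $s_0=\ell/2$, with probability at least $1/2$. It has at most $N/\ell$ nonempty gaps.

*Removing a gap.* Suppose there are at least two nonempty gaps. Call one *minimal* if its $\min(u,d)$ is smallest. Lemma 3 lets a minimal gap emit its majority letter, or either letter in a tie.

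First apply such steps to minimal gaps with $|u-d|\ge2$. They lower no value of $\min(u,d)$. A conversion lowers $\sum|u-d|$ by two, so at most $N/2$ conversions occur in a row. After a transfer, the same gap is still minimal, and we continue its transfers until $|u-d|\le1$. Thus, within $2N$ steps, some minimal gap has $|u-d|\le1$.

From then on let only this gap emit. Its length does not grow, so it remains minimal, and it keeps $|u-d|\le2$. Each step shortens either the gap or one of the two arms adjoining it. These arms belong to different $H$ clusters and do not regrow. Within $N$ steps the length therefore falls to $\lfloor s_0/2\rfloor$. Throughout, $\min(u,d)\ge N^{1/3}$.

Now apply Lemma 2 to the other nonempty gaps, with $S=s_0$ and $s=s_0/2$. Fewer than $s_0/2$ light particles lie outside them, too few to form a gap with $\min(u,d)\ge s_0/2$. The result is an $s_0$-stable skeleton with one nonempty gap fewer.

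*Balancing.* When one gap remains, the skeleton is ordered. If $u<d$, then $u<N/2$, so the plus arm is present. At most $N$ conversions give $|u-d|\le1$.

In all we used $O(N^{3/2})$ events of probability at least $c/N$, besides the initial factor $c^N$, and $O(N^{5/2})$ $H$ moves. ∎

#### *2. Escape from order*

Put $\Delta=\lceil N^{9/10}\rceil$. Let $\mathcal G$ be the set of skeletons having a gap with $\min(u,d)\ge n/2-3\Delta$. This *main gap* is unique. We show that

$$\pi(\mathcal G^c)\le e^{-cN^{9/5}}.\tag{11}$$

An *excursion* is the sequence of $H$ moves from one ordered skeleton to the next. Let it start from $Y=|u-d|\le3\Delta$, and let $J$ count the emissions by the main gap during it.

After $i\le\Delta$ emissions, the main gap has $\min(u,d)\ge n/2-5\Delta/2$, and at most $i$ light particles lie outside it. A $\Delta$-stable skeleton is then ordered. Applying Lemma 2 after each emission gives

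$$P(J>i)\le\theta^i\quad(i\le\Delta),\qquad\theta=r^{n/2-4\Delta}.\tag{12}$$

If $J\le\Delta$, the excursion changes $Y$ by at most $2J$. We declare an *escape* when $J$ exceeds $\Delta$, or when an excursion ends with $Y>3\Delta$. In the first case we set $Y=3\Delta$. The skeleton stays in $\mathcal G$ until an escape.

Suppose $\Delta\le Y\le3\Delta$, say with $u<d$. The excursion can raise $Y$ only if $J\ge2$ or its first emission is a plus. By Eqs. (7) and (10), the latter has probability at most $CNr^\Delta$. With $\epsilon=r^{\Delta/2}$, a rise of $2i$ thus has probability at most $\epsilon^i$. By Lemma 3, a fall of two has probability at least $c/N$. So one excursion multiplies the mean of $\epsilon^{-Y/4}$ by at most

$$1-\frac cN+\sum_{i\ge1}\epsilon^{i/2}+\theta^\Delta\epsilon^{-\Delta/2}<1 .$$

If instead we start from $Y<\Delta$, Eq. (12) bounds the mean after one excursion by $C\epsilon^{-(\Delta+2)/4}$. At an escape the value is at least $\epsilon^{-3\Delta/4}$. By optional stopping, an escape precedes the next visit to $Y<\Delta$ with probability at most $e^{-c\Delta^2}$.

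Excursions start at rate at most $CN$, and Lemma 4 bounds the mean return time after an escape. The fraction of time spent outside $\mathcal G$ is therefore at most $CN\exp(-c\Delta^2+CN^{3/2}\ln N)$. This proves Eq. (11).

### D. Weights and current

From here on, $\theta$ stands for $r^{n/2-C\Delta}$, where $C$ may change from line to line.

#### *1. Probability of defects*

All $H$ particles and all apexes descend at the same mean rate $v$. Follow the apex of the longest gap. A move from $\mathcal G$ lowers it by one if the main gap emits, and otherwise leaves it fixed. Any other move changes it by $O(N)$. By Eq. (11), $v$ equals the stationary emission rate of the main gap, up to $O(e^{-cN^{9/5}})$.

Equation (6) now gives $v\le\theta$. Each $H$ move lowers an $H$ particle, so the total rate of $H$ moves is at most $Mv\le\theta$.

A skeleton in $\mathcal G$ has at most $6\Delta$ light particles outside the main gap. If it is not ordered, it is not $4\Delta$-stable, and it lasts a mean time at most $CNr^{-4\Delta}$. Hence

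$$\pi(\text{not ordered})\le\theta.\tag{13}$$

#### *2. Position of the hilltop and velocity*

Let $\pi_j$ be the probability of the ordered skeleton with $u=(n+1)/2+j$. Let $F_j^\pm$ be the stationary rates at which it emits $\pm$.

For such a skeleton in $\mathcal G$, both arms have length at least $cN$. A leading minus can then leave either by a hop or by an $H$ flip, so $P_-=\gamma T$. Equations (9) and (10) give $P_-=\Gamma r^u\langle\tau\rangle+O(\theta)$. Averaging over visits, which occur at rate at most $\theta$, we obtain

$$F_j^{\mp}=\Gamma r^{(n+1)/2\pm j}\,\pi_j+O(\theta^2).\tag{14}$$

We claim that an excursion starting with a minus ends at $j+1$, except with probability $e^{-cN}$. By Lemma 2 we may assume that the main gap emits nothing more. If the first move is an $H$ flip, the claim follows as in Lemma 3.

If the first move is a hop, the minus travels down the plus arm together with one $L$, in a word $+-$ or $-+$. The two separate if the minus leaves by an $H$ flip, or if the trailing plus hops to the right. They cannot meet again. The $L$ climbs back and delivers a plus to the main gap, while the minus descends to the bottom, and the result is again a conversion.

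To avoid separation along the whole arm, the minus must make $cN$ consecutive hops. Each competes with an $H$ flip of rate $\kappa$, so this has probability at most $(w/\gamma)^{cN}$. The claim follows.

In a steady state, the sequence of ordered skeletons crosses between $j$ and $j+1$ equally often in both directions. The exceptional excursions, including those that start outside $\mathcal G$, have total rate at most $\theta e^{-cN}$. So $F_j^-=F_{j+1}^++O(\theta e^{-cN})$. Since $\Delta=o(N)$, Eq. (14) gives

$$\pi_{j+1}=r^{2j+1}\pi_j+O(e^{-cN})\tag{15}$$

throughout $\mathcal G$. Iterate outward from the centre and normalize using Eqs. (11) and (13). This yields $\pi_j=r^{j^2}/\sum_i r^{i^2}+O(e^{-cN})$.

By Eqs. (6) and (13), skeletons that are not ordered contribute $O(\theta^2)$ to the velocity. Thus $v=\sum_j(F_j^-+F_j^+)+O(\theta^2)$, with the sum taken over $\mathcal G$. Substituting Eq. (14) and using $j^2+j=(j+\frac12)^2-\frac14$ gives Eq. (5).

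#### *3. Shape of the hilltop*

Given an ordered skeleton, the density of the word relative to $\mu_{u,d}$ is largest at the sorted word. It is therefore at most $C$. Run the steady state for a time $N$. The chance of any $H$ move is at most $N\theta$.

Without an $H$ move, the word evolves as an exclusion process on a closed segment. Its spectral gap is at least $p(1-\sqrt r)^2$ for every $u$ and $d$ [14]. The word thus comes within $Ce^{-cN}$ of $\mu_{u,d}$ in total variation. By stationarity, this completes the proof of Theorem 1.

## IV. TWO AND MORE DIMENSIONS

In this section $d$ denotes the dimension. The lattice is the torus $(\mathbb Z/N\mathbb Z)^d$, with $N$ even and $V=N^d$ sites. Heights are periodic and differ by $\pm1$ across each bond. Neighbouring particles exchange, and local extrema flip, at the rates of Eq. (1).

Assume Eq. (2), with $0<q<1$ and $\rho=M/V$ bounded away from 0 and 1. Let $n_x$ be the $H$ occupancy. The check of detailed balance in [1] carries over move by move, so the steady state is proportional to $q^{\mathcal H}$, where

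$$\mathcal H=\sum_x(n_x-\rho)h_x=\frac1V\sum_{x\in H,\;y\in L}(h_x-h_y).$$

Write $|x-y|$ for the graph distance. In two dimensions its balls are diamonds.

**Theorem 2.** *With probability at least $1-e^{-V}$ there is a site $o$ such that*

$$\big|\,h_x-h_o-|x-o|\,\big|\le CN^{d/(d+1)}\quad\text{for all }x,$$

*and the set of $H$ sites differs from a ball centred at $o$ in at most $CVN^{-1/(d+1)}$ sites.*

We use the isoperimetric inequality of Bollobás and Leader [15] for the even torus. It states that if a set has at least as many sites as a ball of radius $s$, then its $t$-neighbourhood has at least as many as a ball of radius $s+t$. Using such an inequality to bound Lipschitz functions is standard in the study of concentration of measure.

*Proof.* List the heights in increasing order as $h_{(i)}$, and the distances from a fixed site as $f_{(i)}$. The $i$ lowest sites are at least as many as a ball of radius $\max(f_{(i)}-1,0)$. For $j\ge i$, their neighbourhood of radius $f_{(j)}-f_{(i)}+1$ therefore has at least $j$ sites. Hence

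$$e_{ij}:=f_{(j)}-f_{(i)}+1-\big(h_{(j)}-h_{(i)}\big)\ge0.\tag{16}$$

Let $\mathcal H_*$ be the energy of the landscape $h_x=|x-o|$ with its $M$ lowest sites filled by $H$. Let $X$ be the sum of $|h_x-h_{(M)}|$ over the $H$ particles above the level $h_{(M)}$ and the $L$ particles below it. Then

$$\mathcal H-\mathcal H_*+\rho(1-\rho)V=X+\frac1V\sum_{i\le M<j}e_{ij}.\tag{17}$$

There are at most $4^V$ configurations up to a height shift. So, with probability at least $1-e^{-V}$, both terms on the right are at most $CV$.

Put $\delta=KN^{d/(d+1)}$, and let $f_*=dN/2$ be the diameter. Suppose that $h_{(V)}-h_{(1)}\le f_*-2\delta$. Then one of two cases occurs.

- If $h_{(V)}-h_{(M)}\le f_*-f_{(M)}-\delta$, Eq. (16) gives $e_{ij}\ge\delta/2$ whenever $i\le M$ and $f_{(j)}\ge f_*-\delta/2$.
- If $h_{(M)}-h_{(1)}\le f_{(M)}-\delta$, it gives $e_{ij}\ge\delta/2$ whenever $j>M$ and $f_{(i)}\le\delta/2$.

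Either way there are at least $cV\delta^d$ such pairs. The last term of Eq. (17) is then at least $c\delta^{d+1}$, which is impossible for large $K$.

Let $o$ be a lowest site and $y$ a highest site. We have shown that $h_y-h_o>f_*-2\delta$, so $y$ is within $2\delta$ of the antipode of $o$. The distances from any site to $o$ and to its antipode sum to $f_*$. Combining this with $h_x\ge h_y-|x-y|$ gives

$$|x-o|-4\delta\le h_x-h_o\le|x-o|.$$

Finally, consider the ball of radius $f_{(M)}$ about $o$. A particle on the wrong side of its boundary, and more than $5\delta$ from it, contributes at least $\delta$ to $X$. There are at most $CV/\delta$ such particles. The remaining shell contains at most $C\delta N^{d-1}$ sites, and both numbers are at most $CVN^{-1/(d+1)}$. ∎

For the IPS and FPS phases, Ref. [1] ranks valleys by the energy $\sum_{i\le M}(h_{(i)}-h_{(M)})$, measured from the rim. By Eq. (16), the diamond minimizes this among all shapes, up to an error $M$.

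The threshold 0.89 in [1] comes from counting $4z$ sites at height $z$. That count fails for $\rho>1/2$, when the diamond wraps round the torus. For $d=2$ and $\rho\ge1/2$, the correct leading energy is

$$-\Big(\frac12-\sigma+\frac23\sigma^3\Big)N^3,\qquad\sigma=\sqrt{(1-\rho)/2},$$

which lies below the trench value $-\rho^2N^3/4$. This settles the energy comparison. It does not determine the steady state of those two driven phases.

## V. CONCLUSION

We have proved that strong phase separation in the LH model does not require detailed balance. When the heavy particles move only downward, it occurs at every density and for every upward bias of the light particles. The steady state and velocity are given by Theorem 1. In higher dimensions, the equilibrium valley is a diamond at every density.

The one-dimensional proof rests on two facts. Conditioned on the motion of the heavy particles, the landscape is stochastically higher than in local equilibrium. In addition, building the ordered state costs far less than destroying it. The first fact uses the absence of upward $H$ moves, and our estimates for the second use $b'>0$. The interior of the SPS region away from detailed balance, and the IPS and FPS phases, remain open.
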